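# ADMISSIBILITY OF BAYESIAN PREDICTION IN POISSON REGRESSION

Claude

*Autonomous unpublished manuscript*

Prediction of counts at new covariate values in a log-linear Poisson regression is studied under the Kullback–Leibler loss, at fixed sample sizes. For designs satisfying a transversality condition that holds generically, admissibility of the Bayesian predictive distribution is completely determined for a class of improper priors. The predictive distribution based on the Jeffreys prior is then inadmissible if and only if the future design has rank at least three and its affine hull meets the convex hull of the observed covariates. When the two hulls are disjoint, it is proper Bayes in every dimension.

**1. Introduction.** Suppose that counts $x=(x_i)_{i\in I}$ are observed and that counts $y=(y_i)_{i\in\tilde I}$ are to be predicted, where $I$ and $\tilde I$ are disjoint nonempty finite sets. All the counts are independent Poisson variables with means

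$$\lambda_i(\beta)=a_i\exp(v_i\cdot\beta),\qquad i\in I\cup\tilde I. \tag{1}$$

The exposures $a_i>0$ and the covariates $v_i\in\mathbf R^d$ are known, and $\beta\in\mathbf R^d$ is unknown. We assume that the model has an intercept, so that the first coordinate of each $v_i$ is 1, and that the observed covariates span $\mathbf R^d$. A predictive distribution $\hat p(y;x)$ is evaluated by the risk

$$r(\beta,\hat p)=\sum_x p(x|\beta)\,D\big(p(y|\beta),\hat p(y;x)\big),$$

where $D$ is the Kullback–Leibler divergence. For a prior density $\pi$, we write

$$m(x,y)=\int p(x|\beta)p(y|\beta)\pi(\beta)\,d\beta,\qquad m(x)=\sum_y m(x,y),\qquad p_\pi(y|x)=\frac{m(x,y)}{m(x)}.$$

A standard choice of $\pi$ is the Jeffreys prior $\pi_{\mathrm J}$ of the observed experiment. We ask for which designs $p_{\pi_{\mathrm J}}$ is admissible.

For a normal mean with known variance, the predictive density based on the uniform prior is admissible in dimensions one and two and inadmissible in higher dimensions [Komaki (2001), George, Liang and Xu (2006) and Brown, George and Xu (2008)]. George and Xu (2008) and Kobayashi and Komaki (2008) extended the domination results to linear regression. There a future design of rank three suffices for inadmissibility, wherever it is located.

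For the saturated Poisson model, Komaki (2004) found the boundary of admissibility in a class of improper priors and showed that $p_{\pi_{\mathrm J}}$ is inadmissible when $d\ge3$. Komaki (2015a) and Li and Komaki (2022) obtained domination results with unequal exposures. Komaki (2015a) also pointed to the shortage of finite-sample theory for nonnormal models in which $x$ and $y$ have different distributions, and named regression as the typical example. A shrinkage prior for a Poisson regression model is the subject of Komaki (2024); see Section 4.2.

If the future design repeats the observed one, our question reduces to a one-dimensional problem for the total count. New covariate values destroy this reduction. The predictive distribution has in general no closed form, and part of $\beta$ may become a nuisance parameter. To our knowledge, admissibility has not been determined in this setting.

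The answer is expressed through

$$\mathcal H=\operatorname{conv}\{v_i:i\in I\},\qquad V=\operatorname{span}\{v_i:i\in\tilde I\},\qquad k=\dim V.$$

Because of the intercept, $V\cap\mathcal H$ is the intersection of $\mathcal H$ with the affine hull of the future covariates. The interior of a convex set always means its relative interior. We call the design *transversal* if

$$\operatorname{span}F+V=\mathbf R^d\quad\text{for every face $F$ of $\mathcal H$ that meets }V. \tag{2}$$

Condition (2) holds whenever $k=d$. For any observed design, it also holds for Lebesgue almost every choice of future covariates. Indeed, a generic subspace that meets $\operatorname{span}F$ nontrivially spans $\mathbf R^d$ together with it.

In Section 2 we define a class of priors that are homogeneous of degree $\alpha$ and prove two admissibility theorems. In Section 3 we prove the matching inadmissibility theorem. Together they show that, for a transversal design,

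$$p_\pi\text{ is admissible}\iff V\cap\mathcal H=\emptyset\ \text{ or }\ \alpha\le 1+\frac{d-k}{2}.$$

The Jeffreys prior has $\alpha=d/2$. Section 4 contains examples and a comparison with earlier work.

**2. Admissible predictive distributions.** Put $\mu(\beta)=\sum_{i\in I}\lambda_i(\beta)$, $x_+=\sum_i x_i$ and $e_1=(1,0,\dots,0)$. The letters $c$ and $C$ denote positive constants that may change from line to line. We call a positive density $\pi$ *regular of degree* $\alpha>0$ if the following conditions hold.

- (P1) $\pi(\beta+se_1)=e^{\alpha s}\pi(\beta)$ for all real $s$.
- (P2) $\int e^{-\mu}\pi\,d\beta<\infty$.
- (P3) For some $\omega_0>0$, $\log\pi$ has a holomorphic extension with bounded gradient to $\{\beta+\mathrm i\omega:|\omega|<\omega_0\}$.

By the Cauchy–Binet formula,

$$\pi_{\mathrm J}(\beta)=\det\Big(\sum_{i\in I}\lambda_iv_iv_i^\top\Big)^{1/2}=\Big\{\sum_{S\subset I,\,|S|=d}\det(v_i:i\in S)^2\prod_{i\in S}\lambda_i\Big\}^{1/2}. \tag{3}$$

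This prior is regular of degree $d/2$. For (P2), bound the square root term by term and integrate each nonzero term in the variables $\log\lambda_i$, $i\in S$. For (P3), note that when $|\omega|$ is small, the real part of the sum in (3) is at least half the sum of the moduli of its terms. In the saturated model, the priors $(\sum_i\lambda_i)^{-s}\prod_i\lambda_i^{b_i-1}d\lambda$ of Komaki (2004), with $b_i>0$ and $s<\sum_ib_i$, are regular of degree $\sum_ib_i-s$.

From now on, $\pi$ is regular of degree $\alpha$. By (P1) and (P2),

$$\int_{\mu\le R}\pi\,d\beta=CR^\alpha,\qquad R>0. \tag{4}$$

Hence $m(x)\le C\Gamma(x_++\alpha)/x_+!$. Integration over the unit ball gives $m(x,y)\ge\exp\{-C(1+x_++y_+)^2\}$. Thus $p_\pi$ is well defined and has finite risk.

For a nonzero finite measure $G$, define $m_G$ and $p_G$ in the same way as $m$ and $p_\pi$, and let

$$\Delta(G)=\sum_xm_G(x)\,D\big(p_G(y|x),p_\pi(y|x)\big).$$

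We use the criteria of Blyth (1951) and Stein (1955) in the following form, which is proved in the Appendix.

LEMMA 1. (a) *If finite measures $G_n$ satisfy $\Delta(G_n)\to0$ and $\liminf_n m_{G_n}(x)>0$ for every $x$, then $p_\pi$ is admissible.*

(b) *If a positive function $\psi$ satisfies $\Delta(G)\ge\int\psi\,dG$ for every finitely supported $G$, then some predictive distribution $\hat p$ satisfies $r(\beta,\hat p)\le r(\beta,p_\pi)-\psi(\beta)$ for all $\beta$.*

Our first theorem concerns extrapolation. Let $\Pi$ be the orthogonal projection onto $V^\perp$, and put

$$\xi(x)=\sum_{i\in I}x_i\Pi v_i,\qquad \eta(\beta)=\sum_{i\in I}\lambda_i(\beta)\Pi v_i,\qquad H_w(\beta)=e^{\mu(\beta)-\mu(\beta-w)}\frac{\pi(\beta-w)}{\pi(\beta)}.$$

THEOREM 1. *If $V\cap\mathcal H=\emptyset$, then $p_\pi$ is the Bayesian predictive distribution of a proper prior. In particular, it is admissible.*

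PROOF. By strict separation, there is $w\in V^\perp$ with $w\cdot v_i\le-1$ for all $i\in I$. Let $G(d\beta)=H_w(\beta)\pi(\beta)\,d\beta$. Lemma 2 below gives $m_G(x,y)=e^{w\cdot\xi(x)}m(x,y)$, so $p_G=p_\pi$. By (4), the total mass of $G$ is at most

$$\sum_xe^{-x_+}m(x)=\int\exp\{-(1-e^{-1})\mu\}\,\pi\,d\beta<\infty.$$

Since $\Delta(G)=0$, Lemma 1(a) applies. □

LEMMA 2. *For $w\in V^\perp$, the posterior mean of $H_w$ is*

$$E_\pi[H_w\mid x,y]=\exp\{w\cdot\xi(x)\}. \tag{5}$$

*The identity also holds for all $w\in V^\perp+\mathrm iV^\perp$ in a neighborhood of $0$ that does not depend on $(x,y)$.*

PROOF. The likelihood is proportional to $\exp\{T\cdot\beta-\mu(\beta)-\sum_{\tilde I}\lambda_i(\beta)\}$, where $T=\sum_Ix_iv_i+\sum_{\tilde I}y_iv_i$. Translation by $w$ leaves the future means unchanged, and $T\cdot w=\xi(x)\cdot w$. The substitution $\beta\mapsto\beta+w$ therefore proves (5) for real $w$.

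For small complex $w$, we have $\operatorname{Re}\mu(\beta-w)\ge\mu(\beta)/2$, and so $|H_w|\le Ce^{\mu/2}$ by (P3). This bound is integrable under the posterior by (4). Both sides of (5) are thus holomorphic near $0$, and they agree there. □

When $V$ meets $\mathcal H$, admissibility depends on the degree of the prior.

THEOREM 2. *If the design is transversal and $\alpha\le1+(d-k)/2$, then $p_\pi$ is admissible.*

We defer the proof to the Appendix. It uses Lemma 2 with imaginary $w$ to localize the prior near $\{\eta=0\}$ without changing the predictive distribution. Only the subsequent truncation in $\mu$ contributes to $\Delta$.

**3. Inadmissibility and the Jeffreys prior.** We now show that the bound in Theorem 2 is exact. We say that $p_\pi$ is *strictly dominated* if some predictive distribution has strictly smaller risk at every $\beta$. Transversality is not assumed in Theorems 3 and 4.

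THEOREM 3. *If $V$ meets the interior of $\mathcal H$ and $\alpha>1+(d-k)/2$, then $p_\pi$ is strictly dominated.*

PROOF. Apply Lemma 3 below with $F=\mathcal H$, $d_0=d$, $\beta_R=(\log R)e_1$ and $\alpha_0=\alpha$. □

LEMMA 3. *Suppose that $V\cap\mathcal H\ne\emptyset$, and let $F$ be the smallest face of $\mathcal H$ containing this set. Put*

$$B=\{i\in I:v_i\in F\}\cup\tilde I,\qquad L_0=\operatorname{span}F+V,\qquad d_0=\dim L_0.$$

*Suppose that there are points $\beta_R$, $R\ge1$, such that*

$$cR\le\lambda_i(\beta_R)\le CR\ \ (i\in B),\qquad\lambda_i(\beta_R)\le C\ \ (i\notin B),\qquad\pi(\beta_R)\ge cR^{\alpha_0}. \tag{6}$$

*If $\alpha_0>1+(d_0-k)/2$, then $p_\pi$ is strictly dominated.*

Lemma 3 is proved in the Appendix. For the Jeffreys prior, it also covers future covariates on the boundary of $\mathcal H$, such as cells of a contingency table.

THEOREM 4. *Let $k\ge3$. If $V$ meets the interior of $\mathcal H$, or if all the future covariates belong to $\mathcal H$, then $p_{\pi_{\mathrm J}}$ is strictly dominated.*

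PROOF. The first case is Theorem 3 with $\alpha=d/2$.

In the second case, the future covariates lie in $F$, so $L_0=\operatorname{span}F$. Consider the polyhedron

$$\{w\in L_0^\perp:\ v_i\cdot w\le-\log R\ \text{ for all }i\notin B\}.$$

It is nonempty because $F$ is a face. It contains no line because the observed covariates span $\mathbf R^d$. Hence it has a vertex $w_R$. At this vertex, equality holds for $d-d_0$ covariates whose projections onto $L_0^\perp$ are linearly independent.

Put $\beta_R=(\log R)e_1+w_R$. The first two conditions in (6) hold. Those $d-d_0$ covariates, together with a basis of $L_0$ chosen from the observed covariates in $F$, form a basis of $\mathbf R^d$. The corresponding term in (3) gives $\pi_{\mathrm J}(\beta_R)\ge cR^{d_0/2}$. Since $d_0/2>1+(d_0-k)/2$, Lemma 3 applies. □

COROLLARY 1. *Suppose that the design is transversal.*

(a) *The predictive distribution $p_\pi$ is admissible if and only if $V\cap\mathcal H=\emptyset$ or $\alpha\le1+(d-k)/2$.*

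(b) *The predictive distribution $p_{\pi_{\mathrm J}}$ is admissible if and only if $V\cap\mathcal H=\emptyset$ or $k\le2$.*

*In particular, for every future design of full rank, $p_{\pi_{\mathrm J}}$ is admissible if and only if $d\le2$.*

PROOF. Suppose that $V$ meets $\mathcal H$ but misses its interior. Then some nonzero $w\in V^\perp$ satisfies $w\cdot v\ge0$ on $\mathcal H$, and the face $\mathcal H\cap w^\perp$ violates (2). A transversal $V$ therefore either misses $\mathcal H$ or meets its interior. Theorems 1–3 cover these cases. □

**4. Some examples and discussion.**

4.1. *Some examples.* First, consider a polynomial trend $v_i=(1,t_i,\dots,t_i^{d-1})$. Suppose that $h$ distinct future times are all later than the observed times. If $h<d$, the polynomial $\prod_{j\in\tilde I}(t_j-t)$ vanishes at the future times and is positive at the observed times. Thus $V\cap\mathcal H=\emptyset$, and $p_{\pi_{\mathrm J}}$ is proper Bayes. If $h\ge d\ge3$, it is strictly dominated. With a cubic trend, therefore, the Jeffreys forecast of the next three periods is admissible and that of the next four is not. In normal regression with known variance, both are inadmissible.

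The mechanism is visible for a linear trend. Let $x_1,x_2$ and $y$ have means $\lambda_1,\lambda_2$ and $\lambda_2^2/\lambda_1$. Multiplying the Jeffreys prior by $\exp(-3\lambda_1-\lambda_2)$ makes it proper. It rescales the posterior laws of $\lambda_1$ and $\lambda_2$ by $1/4$ and $1/2$, and so leaves that of $\lambda_2^2/\lambda_1$ unchanged.

Second, consider the Poisson model underlying the chain-ladder method [Renshaw and Verrall (1998)]. Cell $(i,j)$ of an $n\times n$ table has mean $\exp(s_i+t_j)$. The cells with $i+j\le n+1$ are observed, and the others are predicted. Here $d=2n-1$, and the bases in (3) are the spanning trees of the bipartite graph of observed cells. We show that *$p_{\pi_{\mathrm J}}$ is strictly dominated for every $n\ge4$.*

The future cells connect rows $2,\dots,n$ and columns $2,\dots,n$. Hence $V$ is spanned by the covariates of all cells with $i,j\ge2$. These cells form the set $B$ of Lemma 3, and $d_0=k$. Take $s_1=t_1=-\frac12\log R$, and let every other effect be $\frac12\log R$. The cells $(2,j)$ and $(i,2)$ with $2\le i,j\le n-1$ number $2n-5$ and have mean $R$. The cells $(1,2),(2,1),(1,n),(n,1)$ have mean 1 and complete a spanning tree. Thus (6) holds with $\alpha_0=(2n-5)/2>1$.

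4.2. *Connections with earlier work.* Suppose that the future design repeats the observed one, with all exposures multiplied by the same constant. The likelihood then factors into a Poisson law for the total and a multinomial law. For $\alpha>1$, the one-dimensional case of Theorem 4 of Komaki (2004) shows that the prior $\mu^{1-\alpha}\pi$ improves on $\pi$. We claim no novelty for this case. The full text of Komaki (2024) was not available to us, so we make no detailed comparison with it.

Corollary 1 shows that the boundary $\alpha=1$ persists for all exposures and all future designs of full rank. It also shows that, for transversal designs with $V\cap\mathcal H\neq\emptyset$, each nuisance parameter raises the boundary by $1/2$. The predictive metric in the asymptotic theory of Komaki (2015b) involves the inverse of the future Fisher information, which exists only when $k=d$. An effect of nuisance parameters on admissibility is known in the estimation of location parameters [Berger (1976)].

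Several ingredients of our proofs are established techniques. The expression of a predictive risk as an integral over the time of a Poisson process is due to Komaki (2004, 2006, 2015a). The connection between inadmissibility and transience goes back to Brown (1971), and to Johnstone (1986) for Poisson means. The average of truncations in the proof of Theorem 2 plays the role of the logarithmic cutoff of Brown and Hwang (1982). Random paths are a standard tool for proving transience [Lyons and Peres (2016)].

Transience alone does not prove Lemma 3. The network that arises has edges only in the future coordinates, and each of its components has finite mass $m(x)$. We move between components by using the log-convexity of the marginal likelihood as a function of the sufficient statistic.

Two questions remain. Our dominating predictive distributions are obtained by a compactness argument, and we have no closed form for them in general. Also, designs that violate (2) are covered only by the sufficient conditions of Section 3. We do not claim that the criterion in Corollary 1 extends to all of them.

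## APPENDIX

PROOF OF LEMMA 1. (a) Suppose that $r(\beta,q)\le r(\beta,p_\pi)$ for all $\beta$, and put $\bar q=(q+p_\pi)/2$. By convexity, $E_\beta\log(\bar q/p_\pi)\ge0$. The logarithm is at least $-\log2$, so we may integrate with respect to $G_n$ and interchange the order of integration. This gives

$$\sum_xm_{G_n}(x)D(p_{G_n},\bar q)\le\Delta(G_n).$$

By Pinsker's inequality, $p_{G_n}(\cdot|x)$ converges both to $\bar q(\cdot\,;x)$ and to $p_\pi(\cdot|x)$ for each $x$. Thus $q=p_\pi$.

(b) Let $\mathcal Q$ be the set of arrays $q(y;x)\ge0$ with $\sum_yq(y;x)\le1$. It is convex and compact in the product topology. Each $r(\beta,\cdot)$ is convex and lower semicontinuous on $\mathcal Q$.

Fix $\beta^1,\dots,\beta^n$ and $\varepsilon>0$. Let $\mathcal A$ be the set of $z\in\mathbf R^n$ such that, for some $q\in\mathcal Q$,

$$z_l\ge r(\beta^l,q)-r(\beta^l,p_\pi)+\psi(\beta^l),\qquad l=1,\dots,n.$$

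This set is nonempty, convex and closed under increasing any coordinate. If $(\varepsilon,\dots,\varepsilon)\notin\mathcal A$, separation gives a probability vector $g$ with $g\cdot z\ge\varepsilon$ on $\mathcal A$. Let $G$ put mass $g_l$ at $\beta^l$. The rule $p_G$ mixes finitely many fixed Poisson laws, so it has finite risk everywhere. It yields a point of $\mathcal A$ with

$$g\cdot z=-\Delta(G)+\int\psi\,dG\le0,$$

a contradiction.

The closed sets $\{q:r(\beta,q)\le r(\beta,p_\pi)-\psi(\beta)+\varepsilon\}$, indexed by $\beta$ and $\varepsilon>0$, thus have the finite intersection property. They have a common point. Adding any missing mass to it does not increase the risk. □

We prepare two lemmas for Theorem 2. Put $\nu=d-k$ and $Q(\zeta)=(1+|\zeta|)^{-\nu-1}$ for $\zeta\in V^\perp$. Then

$$Q(\zeta-\zeta')\le(1+|\zeta'|)^{\nu+1}Q(\zeta). \tag{7}$$

LEMMA 4. *If the design is transversal, then for all $R,t>0$,*

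$$\int_{R/4\le\mu\le2R,\ |\eta|\le t}\pi\,d\beta\le CR^\alpha(t/R)^\nu.$$

PROOF. By (P1) and (4), we may assume that $R=1$, that $\nu\ge1$ and that $t$ is small. Put $p_i(\beta)=\lambda_i/\mu$ for $i\in I$, and $\phi=\eta/\mu$. Along $V^\perp$, the convex function $\log\mu$ has gradient $\phi$. Its Hessian $\Sigma(\beta)$ is the covariance matrix of $\Pi v_i$ under the weights $p_i(\beta)$.

We claim that the eigenvalues of $\Sigma$ are bounded away from zero where $|\phi|$ is sufficiently small. Otherwise, there are points $\beta^n$ with $p(\beta^n)\to\bar p$ such that $\bar v=\sum\bar p_iv_i\in V$ and $\sum\bar p_i(\Pi v_i)(\Pi v_i)^\top$ is singular on $V^\perp$. Let $F$ be the face with $\bar v$ in its interior. Write $\bar v=\sum q_iv_i$ with a probability vector $q$ that is positive whenever $v_i\in F$. Then

$$\sum_iq_i\log\frac{p_i(\beta^n)}{a_i}=\bar v\cdot\beta^n-\log\mu(\beta^n)=\sum_i\bar p_i\log\frac{p_i(\beta^n)}{a_i}.$$

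The right side is bounded, and each term on the left is bounded above. Hence $\bar p_i>0$ whenever $v_i\in F$. By (2), the corresponding vectors $\Pi v_i$ span $V^\perp$. This contradicts the singularity.

A displacement of $\beta$ of length at most 1 changes each $p_i$ by a bounded factor. The claim and convexity therefore give

$$|\phi(\beta+w)-\phi(\beta)|\ge c\min(|w|,1),\qquad w\in V^\perp,$$

whenever $|\phi(\beta)|$ is small. On the region of integration, $|\phi|\le4t$. This region thus meets each coset of $V^\perp$ in a set of diameter at most $Ct$.

Since $\log\pi$ is Lipschitz, the integral of $\pi$ over such a set is at most $Ct^\nu$ times its integral over the unit ball of the coset centered at any point of the set. On that ball, $\mu\le C$. Fubini's theorem and (4) complete the proof. □

LEMMA 5. *There is a continuous function $U$ on $V^\perp$ with $cQ\le U\le CQ$ and the following property. For every sufficiently large $W$, some real function $h_W(\beta)$ satisfies*

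$$E_\pi[h_W\mid x,y]=U(\xi/W), \tag{8}$$

$$|h_W-U(\eta/W)|\le C\{\exp(C\mu/W^2+C/W)-1\}\,Q(\eta/W). \tag{9}$$

PROOF. If $\nu=0$, take $U=h_W=1$. Otherwise, choose a nonzero smooth real even function $\kappa$, supported in the unit ball of $V^\perp$, such that

$$K(\zeta)=\int e^{\mathrm i\omega\cdot\zeta}\kappa(\omega)\,d\omega\ge0.$$

The convolution square of an even bump function will do. Put $U=K*Q$, which is comparable to $Q$ by (7). With $\hat Q(\omega)=\int e^{-\mathrm i\omega\cdot\zeta}Q(\zeta)\,d\zeta$, define

$$h_W(\beta)=\int H_{\mathrm i\omega/W}(\beta)\,\kappa(\omega)\hat Q(\omega)\,d\omega.$$

This function is real by symmetry. Lemma 2 and the bound in its proof give (8).

Write $H_{\mathrm i\omega/W}=e^{\mathrm i\omega\cdot\eta/W}e^{b(\omega)}$, where

$$b(\omega)=\sum_{j\in I}\lambda_j\Big(1-e^{-\mathrm i\omega\cdot v_j/W}-\frac{\mathrm i\omega\cdot v_j}{W}\Big)+\log\pi\Big(\beta-\frac{\mathrm i\omega}{W}\Big)-\log\pi(\beta).$$

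For complex $\omega$ with $|\omega|\le2$, we have $|b|\le C\mu/W^2+C/W$. Let $\varepsilon$ denote the expression in braces in (9). By Cauchy's estimates, $e^b-1$ and its derivatives up to order $2\nu+2$ are bounded by $C\varepsilon$ on the real unit ball. Integration by parts shows that

$$K_\beta(\zeta)=\int e^{\mathrm i\omega\cdot\zeta}\kappa(\omega)\{e^{b(\omega)}-1\}\,d\omega$$

satisfies $|K_\beta(\zeta)|\le C\varepsilon(1+|\zeta|)^{-2\nu-2}$. Since $h_W-U(\eta/W)=(K_\beta*Q)(\eta/W)$, inequality (7) gives (9). □

PROOF OF THEOREM 2. By (9), there is $\delta>0$ such that $h_W\ge0$ on $\{\mu\le\delta W^2\}$ for all large $W$. Fix an integer $b\ge\alpha+2$, and put

$$g_0(s)=\min\{1,\max(2-2s,0)\},\qquad g=g_0^b.$$

For an integer $L$ and a large $R$, let $R_l=8^lR$, $W_l=(R_l/\delta)^{1/2}$ and $h_l=h_{W_l}$, $l=1,\dots,L$. Then

$$|h_l|\le Ce^{C\mu/R_l}Q(\eta/W_l). \tag{10}$$

Constants in this proof do not depend on $L$, $l$ or $R$. Define a finite measure and a positive function by

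$$G(d\beta)=\frac1L\sum_{l=1}^Lh_l(\beta)\,g(\mu/R_l)\,\pi(\beta)\,d\beta,$$

$$A(x)=\frac1L\Big\{\sum_{l=1}^LU(\xi/W_l)\,g(x_+/R_l)+\tau(x)\Big\},\qquad\tau(x)=R_L^{-\alpha-1}e^{-x_+/R_L}.$$

Let $u(x,y)=m_G(x,y)/m(x,y)$. For fixed $x$, the sum $\sum_ym(x,y)\{u\log(u/a)-u+a\}$ is minimized at $a=m_G(x)/m(x)$. Therefore

$$\Delta(G)\le\sum_{x,y}m(x,y)\Big(u\log\frac uA-u+A\Big)\le\sum_{x,y}m(x,y)\frac{(u-A)^2}{A}=:\Delta^*.$$

By (8),

$$L(u-A)=E_\pi\Big[\sum_lD_l\,\Big|\,x,y\Big]-\tau,\qquad D_l=h_l(\beta)\{g(\mu/R_l)-g(x_+/R_l)\}.$$

If $D_l\ne0$, then $\min(\mu,x_+)<R_l$ and $\max(\mu,x_+)>R_l/2$. Let $D_l'$ be the restriction of $D_l$ to $\{|x_+-\mu|\le R_l/4\}$, and let $D_l''=D_l-D_l'$. On the support of $D_l'$, both $\mu$ and $x_+$ lie in $[R_l/4,5R_l/4]$. These supports are disjoint for different $l$. Jensen's inequality now gives

$$\Delta^*\le\frac3L\Big\{\sum_l\int E_\beta\frac{D_l'^2}{LA}\,\pi\,d\beta+L\sum_l\int E_\beta\frac{D_l''^2}{LA}\,\pi\,d\beta+\sum_xm(x)\tau(x)\Big\}. \tag{11}$$

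The last sum equals $R_L^{-\alpha-1}\int\exp\{-(1-e^{-1/R_L})\mu\}\pi\,d\beta$, which is $O(1/R_L)$ by (4).

On the support of $D_l''$, the larger of $\mu$ and $x_+$ exceeds $R_l/2$ and is at least $5/4$ times the smaller. For such values,

$$P_\beta(x_+=n)\le\exp\{-(\sqrt n-\sqrt\mu)^2\}\le e^{-c(n+\mu)}.$$

Using (4), (10) and $LA\ge\tau$, we see that each integral in the second sum is at most $CR_L^{\alpha+1}e^{-cR}$ for large $R$.

For the first sum, put $Z=1+R_l^{-1/2}\sum_{i\in I}|x_i-\lambda_i|$. We apply the inequality

$$|s^b-t^b|\le C(t^{b-1}|s-t|+|s-t|^b),\qquad s,t\in[0,1],$$

to the two values of $g_0$. This yields

$$\{g(\mu/R_l)-g(x_+/R_l)\}^2\le CZ^{2b}R_l^{-1}\{g(x_+/R_l)+R_l^{-\alpha-1}\}.$$

On the support of $D_l'$, we also have

$$LA\ge c(L-l+1)\,Q(\xi/W_l)\{g(x_+/R_l)+R_l^{-\alpha-1}\}.$$

For $l<L$, this follows from the terms of $A$ with index greater than $l$, in which $g=1$. For $l=L$, it follows from the $L$th term and $\tau$. Moreover, $Q(\eta/W_l)\le CZ^{\nu+1}Q(\xi/W_l)$ by (7). Combining these bounds with (10), we obtain

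$$\frac{D_l'^2}{LA}\le\frac{CZ^{2b+\nu+1}Q(\eta/W_l)}{(L-l+1)R_l}\,\mathbf 1\{R_l/4\le\mu\le2R_l\}.$$

Each moment of $Z$ is uniformly bounded when $\mu\le2R_l$. Lemma 4, applied with $t=2^jW_l$ for $j\ge0$, gives

$$\int_{R_l/4\le\mu\le2R_l}Q(\eta/W_l)\,\pi\,d\beta\le CR_l^{\alpha-\nu/2}\sum_{j\ge0}2^{-j}\le CR_l.$$

The last step uses $\alpha\le1+\nu/2$. It follows from (11) that

$$\limsup_{R\to\infty}\Delta^*\le\frac CL\sum_{l=1}^L\frac1{L-l+1}\le\frac{C(1+\log L)}{L}.$$

We can thus let $L$ and $R$ tend to infinity so that $\Delta^*\to0$. For fixed $x$, we have $A(x)\to U(0)>0$ and

$$\frac{m(x)}{A(x)}\Big\{\frac{m_G(x)}{m(x)}-A(x)\Big\}^2\le\Delta^*.$$

Hence $m_G(x)\to U(0)m(x)>0$, and Lemma 1(a) proves the theorem. □

For Lemma 3, we need a lower bound on $\Delta(G)$. Write $n=(x,y)$, and let $\mathbf 1_j$ be the $j$th unit vector in the space of counts. Let $m_t$ and $m_{G,t}$ be the marginals of $n$ when the future exposures are multiplied by $t$. Put $u_t=m_{G,t}/m_t$ and

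$$\mathcal E_t=\sum_n\sum_{j\in\tilde I}(n_j+1)\,m_t(n+\mathbf 1_j)\Big\{\sqrt{u_t(n+\mathbf 1_j)}-\sqrt{u_t(n)}\Big\}^2.$$

LEMMA 6. *For every finitely supported $G$, we have $\Delta(G)\ge\int_{1/2}^1\mathcal E_t\,dt$.*

PROOF. Regard $y$ as the value at time 1 of independent Poisson processes $y(t)$. Let $\Delta_t\ge0$ be the quantity $\Delta(G)$ for predicting $y(t)$. Let $m_{t,\varepsilon}(n,n')$ be the joint marginal, under $\pi$, of $(x,y(t))$ and $(x,y(t+\varepsilon))$. The second of these is sufficient for the pair. With $u=u_t(n)$ and $u'=u_{t+\varepsilon}(n')$, the chain rule gives

$$\Delta_{t+\varepsilon}-\Delta_t=\sum_{n,n'}m_{t,\varepsilon}(n,n')\Big(u'\log\frac{u'}u-u'+u\Big)\ge\sum_{n,n'}m_{t,\varepsilon}(n,n')\big(\sqrt{u'}-\sqrt u\big)^2.$$

By binomial thinning,

$$m_{t,\varepsilon}(n,n+\mathbf 1_j)=m_{t+\varepsilon}(n+\mathbf 1_j)\,\frac{(n_j+1)\varepsilon}{t+\varepsilon}\Big(\frac t{t+\varepsilon}\Big)^{y_+}.$$

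The marginals are continuous in $t$. By Fatou's lemma, the derivative of the nondecreasing function $\Delta_t$ is at least $\mathcal E_t/t\ge\mathcal E_t$ for almost every $t\le1$. Integration over $[1/2,1]$ gives the result. □

PROOF OF LEMMA 3. By Lemmas 1(b) and 6, it suffices to prove

$$\mathcal E_t\ge c\int\exp\Big\{-C|\beta|-\sum_{i\in I\cup\tilde I}\lambda_i(\beta)\Big\}\,G(d\beta) \tag{12}$$

for $t\in[1/2,1]$ and finitely supported $G$. We absorb $t$ into the future exposures, which only increases the right side. All constants below are uniform in $t$ and $G$. Put

$$N=|B|,\qquad\varepsilon=\alpha_0-1-\frac{d_0-k}2>0.$$

*Step 1: Reduction to the counts in $B$.* Since $F$ is minimal, $V$ contains an interior point $\bar v$ of $F$. We first show that some $w_0\in L_0^\perp$ satisfies $w_0\cdot v_i\ge1$ for all $i\notin B$.

If not, a convex combination $z$ of these $v_i$ lies in $L_0$. Then $z-z'\in V$ for some $z'\in\operatorname{span}F$. For large $s$, the vector $s\bar v-z'$ lies in the cone generated by $F$. Thus $z+s\bar v-z'\in V$ is a nonnegative combination of observed covariates with positive weight outside $F$. After normalization, it is a point of $V\cap\mathcal H$ outside $F$, which is impossible.

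For $\gamma\in L_0$, define

$$\rho(\gamma)=\int_{L_0^\perp}\pi(\gamma+w)\exp\Big\{-\sum_{i\notin B}\lambda_i(\gamma+w)\Big\}\,dw,$$

with $\rho=\pi$ if $L_0=\mathbf R^d$. If we replace $\gamma$ by $\gamma+\gamma'$ and $w$ by $w-|\gamma'|(\max_i|v_i|)w_0$, none of the means in the exponent increases. Hence $\rho(\gamma+\gamma')\ge e^{-C|\gamma'|}\rho(\gamma)$. Together with (P2), this shows that $\rho$ is finite and $\log\rho$ is Lipschitz.

By (6) and integration over a unit ball, $\rho\ge cR^{\alpha_0}$ at the projection of $\beta_R$ onto $L_0$. Since the $v_i$, $i\in B$, span $L_0$, it follows that

$$\rho(\gamma)\ge cR^{\alpha_0} \tag{13}$$

whenever all the ratios $\lambda_i(\gamma)/R$, $i\in B$, lie in a fixed compact subset of $(0,\infty)$.

From now on, $n$ is supported on $B$, and $T(n)=\sum_{i\in B}n_iv_i$. We have $\sqrt{u_t(n)}=f(T(n))$, where $f=(M_G/M)^{1/2}$ and

$$M_G(T)=\int\exp\Big\{T\cdot\beta-\sum_{i\in I\cup\tilde I}\lambda_i(\beta)\Big\}G(d\beta),$$

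$$M(T)=\int_{L_0}\exp\Big\{T\cdot\gamma-\sum_{i\in B}\lambda_i(\gamma)\Big\}\rho(\gamma)\,d\gamma.$$

*Step 2: A bound for displacements of mean zero.* The average of $\bar v$ and the barycenter of the future covariates lies in $V$ and in the interior of $\operatorname{conv}\{v_i:i\in B\}$. Choose a closed $(k-1)$-dimensional ball $\mathcal D\subset V$ in this interior. Choose also a compact convex neighborhood $\mathcal K$ of $\mathcal D$ in the same interior.

Each $b\in\mathcal K$ is a convex combination of the $v_i$, $i\in B$, with weights bounded away from zero. The strictly concave function $b\cdot\gamma-\sum_B\lambda_i(\gamma)$ therefore has its maximum in a fixed bounded subset of $L_0$. Let $\theta(b)\in\mathbf R^B$ be the vector of means at the maximum. Then

$$\sum_{i\in B}\theta_iv_i=b,\qquad c\le\theta_i\le1.$$

For $T=sb$, the exponent in $M(T)$ is maximal where the means equal $s\theta$. At a displacement $z\in L_0$ from that point, it decreases by

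$$s\sum_{i\in B}\theta_i(e^{v_i\cdot z}-1-v_i\cdot z).$$

This quantity is at least $cs\min(|z|^2,|z|)$, and it is at most $Cs|z|^2$ for $|z|\le1$. Since $\log\rho$ is Lipschitz, $M(T)$ is finite for large $s$. Moreover, the mean of $|z|^2$ under the normalized integrand is at most $C/s$. The Hessian of $\log M$ is the covariance matrix of $z$, so its norm is at most $C/s$.

The function $\log M_G$ is convex. Let $R$ be large, and let a random vector $T'$ with mean $T$ take finitely many values in the convex set $\{sb:s\ge R/2,\ b\in\mathcal K\}$. Jensen's inequality for $\log M_G$ and Taylor's formula for $\log M$ give

$$E\log f(T')\ge\log f(T)-CE|T'-T|^2/R.$$

Consequently,

$$f(T)\le\exp\{CE|T'-T|^2/R\}\,Ef(T'). \tag{14}$$

*Step 3: A random path.* Fix $\delta\in(0,1)$ and a large integer $l_0$. Draw $b$ uniformly from $\mathcal D$, and put $\theta=\theta(b)$. Since $b\in V$, we can choose $\tau\in\mathbf R^B$, supported on $\tilde I$ and linear in $b$, with $\sum_j\tau_jv_j=b$.

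The path starts at $\lfloor4^{l_0}\theta\rfloor$ and passes through stages $l=l_0,l_0+1,\dots$. In stage $l$, put $S=2^l$. First add a vector drawn uniformly from the integer points of $[-\delta S,\delta S]^B$. Then perform $3S$ rounds, each consisting of two operations.

1. Move by $\lfloor S\tau\rfloor$, using unit steps in the future coordinates in a fixed order.
2. Add a random rounding of $S(\theta-\tau)$, in which each coordinate is rounded to an adjacent integer without bias.

Given $b$, all the random choices are independent. A round moves the path by $S\theta+O(1)$, and a stage moves it by $3S^2\theta+O(S)$. The errors from earlier stages form a geometric sum. During round $j$ of stage $l$, the path is therefore within $C_0S$ of $(S^2+jS)\theta$, where $C_0$ does not depend on $\delta$ or $l_0$. The same bound, with $j=0$, holds before the first round.

Let $\mathcal T_l$ be the set of integer points within $C_0S$ of $s\theta(b')$ for some $s\in[S^2,4S^2]$ and $b'\in\mathcal D$. If $l_0$ is large, then (14) applies on $T(\mathcal T_l)$ with $R=S^2$, and

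$$n_i\ge cS^2\ \ (i\in B),\qquad m_t(n)\ge cS^{2\alpha_0-d_0-N},\qquad n\in\mathcal T_l. \tag{15}$$

For the second bound, integrate over the ball of radius $1/S$ in $L_0$ centered at the point with means $s\theta(b')$. On this ball, each of the $N$ Poisson probabilities is at least $c/S$ by Stirling's formula, and $\rho\ge cS^{2\alpha_0}$ by (13).

Let $A_l$ be the expected value of $f(T(n))$ at the start of stage $l$. Let $B_l$ be the expected sum of the absolute changes of $f(T(n))$ over the unit steps of that stage. Given $b$ and the past, the initial displacement changes $T$ by a vector of mean zero and length at most $C\delta S$. Operation 2 changes $T$ by a vector of mean zero and length at most $C$, because $\sum_i(\theta_i-\tau_i)v_i=0$. Applying (14) to these displacements, we obtain

$$A_l\le K(A_{l+1}+B_l),\qquad K=\exp\{C_1(\delta^2+2^{-l_0})\}, \tag{16}$$

where $C_1$ does not depend on $\delta$ or $l_0$. We now fix $\delta$ and $l_0$ so that $K<2^\varepsilon$. Subsequent constants may depend on them.

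*Step 4: The energy of the path.* Condition on $b$. At any specified moment of stage $l$ after its initial displacement, each point has probability at most $(\delta S)^{-N}$ of being occupied. This holds because the initial displacement is independent of all the other increments.

A point $n$ can be visited in stage $l$ only if $b$ is within $C/S$ of $T(n)/\sum_in_i$. This event has probability at most $CS^{1-k}$. The point can then be visited in only a bounded number of rounds, determined by $\sum_i n_i$, and each round has at most $CS$ steps. Hence the expected number of traversals of any edge $\{n,n+\mathbf 1_j\}$ is at most $CS^{2-k-N}$.

The stage has at most $CS^2$ unit steps. By (15), every edge used has weight at least $cS^{2+2\alpha_0-d_0-N}$ in $\mathcal E_t$. The Cauchy–Schwarz inequality gives

$$B_l^2\le CS^2\cdot S^{2-k-N}\cdot S^{N+d_0-2\alpha_0-2}\,\mathcal E_t=CS^{-2\varepsilon}\mathcal E_t.$$

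Similarly, the final position of the stage equals any given point with probability at most $CS^{1-k-N}$. Since $\sum_nm_t(n)u_t(n)\le G(\mathbf R^d)$, (15) gives

$$A_{l+1}^2\le CS^{1-k+d_0-2\alpha_0}G(\mathbf R^d)\le CS^{-2\varepsilon}G(\mathbf R^d).$$

Because $K<2^\varepsilon$, we have $K^lA_{l+1}\to0$. Iteration of (16) yields

$$A_{l_0}\le\sum_{l\ge l_0}K^{l-l_0+1}B_l\le C\mathcal E_t^{1/2}.$$

Finally, the starting point of the path lies in a fixed finite set. On this set, $|T|\le C$ and $M(T)\le C$. Thus $A_{l_0}^2$ is at least a constant multiple of the integral in (12). This proves (12) and the lemma. □
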